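\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\GT}{\widehat{\mathsf{GT}}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\PB}{\mathsf{PB}}
\newcommand{\Free}{\mathsf{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QCM}{\mathbb{Q}^{\mathrm{CM}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\qT}{q\mathbf{T}}
\newcommand{\qTbar}{q\overline{\mathbf{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
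\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Galois Symmetries of Profinite Knots and CM Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that complex conjugation is central in the action of the profinite Grothendieck--Teichm\"uller group on profinite knots and links. Belyi's theorem therefore fails for knots: the absolute Galois group of $\Q$ acts faithfully on the completed tangle category, but acts on its knots and links only through the Galois group of the maximal CM field. The same bound holds on the Hausdorff quotient of Furusho's group of profinite knots. We realise every Galois automorphism fixing the CM numbers as conjugation by a profinite string link, and prove a corresponding invariance theorem for ribbon categories. For finite type invariants with values in $p$-groups, $p$ a regular prime, we determine the kernel of the Galois action exactly.
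\end{abstract}

\maketitle

Write $G_K=\Gal(\overline{\Q}/K)$ for a subfield $K\subseteq\overline{\Q}\subseteq\mathbb C$. The space of configurations of $n$ points on the affine line is defined over $\Q$, so $G_\Q$ acts on the profinite braid group on $n$ strands. By Belyi's theorem~\cite{Belyi}, this action is faithful for $n\geq3$. Drinfeld~\cite{Drinfeld} and Ihara~\cite{Ihara94} described it through an injection $G_\Q\hookrightarrow\GT$ into the profinite Grothendieck--Teichm\"uller group. That group is now understood as the symmetry group of the completed operad of parenthesised braids~\cite{Horel} and of its ribbon and cyclic versions~\cite{BHR,RS}. Faithful actions in higher genus are constructed in~\cite{Boggi,BR}.

Every knot is the closure of a braid, and one would like to know how much of this arithmetic survives the closing. Kassel and Turaev~\cite[Appendix~D]{KT} extended the proalgebraic action from braids to tangles. Furusho~\cite{FurushoI} defined a topological group $\Frac\widehat{\mathcal K}$ of profinite knots with a continuous $G_\Q$-action, in which complex conjugation takes mirror images. He posed the knot analogue of Belyi's theorem as a problem: is this action faithful? Robertson and Singh~\cite{RS} recently obtained a Galois action on profinite tangles from cyclic operads, by transporting the ribbon operations on a fixed category.

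Over a field of characteristic zero, the unipotent part of the Grothendieck--Teichm\"uller group acts trivially on knots. This follows from the twisting argument of Drinfeld~\cite[Theorem~A$'$]{Drinfeld} and Le--Murakami~\cite[Theorem~8]{LM}; see \cite[Theorem~A]{FurushoII}. The argument proceeds degree by degree and needs rational coefficients. It gives no information about the profinite action, where arbitrary finite quotients of braid groups occur. As far as we know, no nontrivial Galois automorphism was previously known to fix all profinite knots.

We show that a large subgroup does. Let $\QCM$ be the compositum of all CM fields. In Section~\ref{subsec:completion} we define a profinite completion $\qTbar$ of the tangle category on which $\GT$ acts by automorphisms. Our main result combines Theorems~\ref{thm:knots} and~\ref{thm:Furusho} with Corollary~\ref{cor:lower}.

\begin{thm*}
The group $\GT$ acts faithfully on $\qTbar$, but its action on profinite knots and links commutes with complex conjugation. The kernel $\mathcal N$ of the action of $G_\Q$ on profinite knots satisfies
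\[
G_{\QCM}\subseteq\mathcal N\subseteq G_{\Qab}.
\]
Moreover, $G_{\QCM}$ acts trivially on the maximal Hausdorff quotient of Furusho's group $\Frac\widehat{\mathcal K}$.
\end{thm*}

The reason is geometric. Reflecting a knot diagram in the plane of the page is the action of complex conjugation. Reflecting it in a horizontal plane inverts every braid in the diagram, and inversion commutes with all automorphisms of the braid groups. The two reflections differ by a rotation of three-space, so they have the same effect on knots.

Applied to tangles with endpoints, the same rotation produces a string link which implements the Galois action. This gives the following profinite counterpart of the theorems of Le--Murakami and Furusho (Theorem~\ref{thm:stringlinks}).

\begin{thm*}
There is a continuous injective homomorphism $\sigma\mapsto F^\sigma$ from $G_{\QCM}$ to the group of invertible profinite string links on two strands, such that $\sigma$ acts on all profinite tangles, and in particular on all profinite braids, by conjugation with cablings of $F^\sigma$.
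\end{thm*}

Both results come from a statement about ribbon categories. If $\cC$ is a ribbon category with profinite hom-sets, each $\sigma\in\GT$ transports its associator, braiding and twist to a new structure $\cC^\sigma$. We call $\cC$ \emph{admissible} if every $\cC^\sigma$ has duals, which is what is needed to evaluate tangles in it. Ribbon fusion categories over finite fields are examples. The following is contained in Theorem~\ref{thm:twistors}.

\begin{thm*}
If $\cC$ is admissible and $\sigma\in G_{\QCM}$, then the identity functor underlies a ribbon equivalence $\cC^\sigma\simeq\cC$.
\end{thm*}

Combining this with the ramification of the pro-$p$ Galois action gives an exact answer for torsion-valued finite type invariants (Theorem~\ref{thm:regular}).

\begin{thm*}
Let $p$ be a regular prime. The Galois action on the finite type knot invariants with values in finite abelian $p$-groups has kernel exactly $G_{\Q(\mu_{p^\infty})}$.
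\end{thm*}

We do not determine the position of $\mathcal N$ between $G_{\QCM}$ and $G_{\Qab}$. We also do not know whether $\Frac\widehat{\mathcal K}$ is itself Hausdorff. Thus we answer Furusho's question negatively after identifying those profinite knots which no continuous Hausdorff-valued invariant distinguishes, and leave it open before that identification.

\subsection*{Organisation of the paper}
Section~\ref{sec:background} fixes conventions on profinite braided categories, duals and tangles. Section~\ref{sec:transport} describes the transport of ribbon structures and its effect on duals. The central argument is in Section~\ref{sec:conjugation}. Section~\ref{sec:tangles} applies it to profinite tangles and to Furusho's group. Section~\ref{sec:finitetype} treats finite type invariants.

\section{Categorical Background}\label{sec:background}

This section collects the facts about braided categories that we use. General references are \cite{JS,EGNO,Turaev}.

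\subsection{Profinite braided categories}

Monoidal categories are small and have a strict unit $\one$. Their associator $\alpha_{X,Y,Z}\colon(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ need not be trivial. We write $c$ for a braiding, $\theta$ for a twist, and $g\cdot h$ for the composite in which $h$ is applied first. A monoidal functor is a pair $(\Phi,J)$ with natural isomorphisms $J_{X,Y}\colon\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$, normalised by $\Phi\one=\one$ and $J_{\one,X}=J_{X,\one}=\id$.

\begin{definition}
A braided or ribbon category is \emph{profinite} if its hom-sets are profinite sets and its composition and tensor product are continuous.
\end{definition}

A topological monoid whose underlying space is profinite is an inverse limit of finite monoids~\cite{Numakura}. In such a monoid, one-sided inverses are two-sided, the units form a profinite group, and the inverse of a unit is a limit of its positive powers. We use these facts freely.

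Let $\PaB$ be the operad of parenthesised braids and $\widehat{\PaB}$ its aritywise profinite completion. In a braided category $\cC$, a morphism $b\colon w\to w'$ of $\PaB(n)$ defines a natural isomorphism
\[
b_\cC\colon w(X_1,\ldots,X_n)\longrightarrow w'(X_1,\ldots,X_n).
\]
If $\cC$ is profinite, its automorphism groups are profinite. Hence $b\mapsto b_\cC$ extends continuously to $\widehat{\PaB}$, compatibly with composition and cabling.

The \emph{opposite} $\cC^\op$ has reversed arrows, the same tensor product, associator $\alpha^{-1}$ and braiding $c_{X,Y}^{-1}$.

\begin{lemma}\label{lem:continuity}
Let $b\colon w\to w'$ be a morphism of $\widehat{\PaB}$.
\begin{enumerate}
\item If $(\Phi,J)\colon\cA\to\cB$ is a continuous braided functor between profinite braided categories, then $\Phi(b_\cA)\cdot J_w=J_{w'}\cdot b_\cB$. Here $J_w$ is the iterate of $J$ prescribed by $w$.
\item If $\cC$ is a profinite braided category, then $b_{\cC^\op}=(b_\cC)^{-1}$.
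\end{enumerate}
\end{lemma}

\begin{proof}
Both identities hold for associators and braidings by definition, and so they hold on $\PaB$. Both sides of each are continuous in $b$.
\end{proof}

\subsection{Duals}\label{subsec:duals}

Call a pairing $e\colon Y\otimes X\to\one$ \emph{universal} if
\[
\Hom(U,Y)\longrightarrow\Hom(U\otimes X,\one),\qquad h\longmapsto e\cdot(h\otimes\id_X),
\]
is bijective for every $U$. In a profinite category this bijection is a homeomorphism. By the Yoneda lemma, two universal pairings for $X$ differ by a unique isomorphism.

Suppose that $\cC$ is \emph{rigid}, so that each $X$ has a left dual $(X^*,\ev_X,\coev_X)$. We take $\one^*=\one$ and $\ev_\one=\id$. The pairing $\ev_X\colon X^*\otimes X\to\one$ is universal, and the transpose of $g\colon X\to Y$ is characterised by
\begin{equation}\label{eq:transpose}
\ev_X\cdot(g^*\otimes\id_X)=\ev_Y\cdot(\id_{Y^*}\otimes g).
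\end{equation}
Neither universality nor \eqref{eq:transpose} refers to the associator. Transposition defines a functor $D\colon\cC^\op\to\cC$, which is continuous if $\cC$ is profinite. When $\cC$ is braided, left duals are also right duals, and $D$ is an equivalence.

The associator does enter the comparison of $D$ with tensor products. Let $A\in\PaB(4)$ be the trivial braid from $(12)(34)$ to $(1(23))4$. The nested evaluation
\begin{equation}\label{eq:nested}
e_{X,Y}=\ev_Y\cdot\bigl((\id_{Y^*}\otimes\ev_X)\otimes\id_Y\bigr)\cdot A_\cC\colon(Y^*\otimes X^*)\otimes(X\otimes Y)\longrightarrow\one
\end{equation}
is universal. It determines a natural isomorphism $\phi_{X,Y}\colon Y^*\otimes X^*\to(X\otimes Y)^*$ by $\ev_{X\otimes Y}\cdot(\phi_{X,Y}\otimes\id)=e_{X,Y}$. The pair $(D,\phi)$ is a monoidal functor from $\cC^\op$ to $\cC$ with its tensor product reversed, and
\begin{equation}\label{eq:dualbraiding}
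(c_{X,Y})^*\cdot\phi_{Y,X}=\phi_{X,Y}\cdot c_{X^*,Y^*};
\end{equation}
see \cite[Sections~2.10 and~8.9]{EGNO}.

\subsection{Tangles and string links}\label{subsec:Shum}

Let $\qT$ be the ribbon category of framed oriented tangles whose objects are parenthesised words in $+$ and $-$. Framed links are the elements of $\End(\emptyset)$, and we regard framed knots as long knots in $\End(+)$.

We use Shum's theorem~\cite{Shum} in the following form. Given a ribbon category $\cC$ and an object $X$ with left dual $(X^*,\ev_X)$, there is a unique functor
\[
Z_X\colon\qT\longrightarrow\cC
\]
which strictly preserves $\otimes$, $\alpha$, $c$ and $\theta$, and sends $+$, $-$ and $\ev_+$ to $X$, $X^*$ and $\ev_X$.

A \emph{string link} will mean a framed tangle $++\to++$ without closed components which joins each input to the output in the same position. Colouring its two strands gives a natural endomorphism of the functor $\otimes\colon\cC\times\cC\to\cC$. If $\cC$ is profinite, the natural endomorphisms of $\otimes$ form a closed submonoid of $\prod_{X,Y}\End(X\otimes Y)$.

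\begin{definition}
For a profinite ribbon category $\cC$, let $\cS(\cC)$ be the closure of the image of the monoid of string links in $\prod_{X,Y}\End(X\otimes Y)$.
\end{definition}

\section{Transport of ribbon structures}\label{sec:transport}

We recall the action of $\GT$ on profinite braided categories in Section~\ref{subsec:GT}. In Section~\ref{subsec:admissible} we determine when it preserves duals.

\subsection{The Grothendieck--Teichm\"uller group}\label{subsec:GT}

We regard $\GT$ as the group of object-fixing automorphisms of $\widehat{\PaB}$~\cite{Drinfeld,Horel}. An element $\sigma$ corresponds to a pair $(\lambda,f)$, with $\lambda=1+2\nu\in\widehat{\Z}^\times$ and $f$ in the closed commutator subgroup of $\widehat{\Free}_2$. Its values on the associator and the braiding are
\[
\sigma(\alpha)=\alpha\cdot f(x_{12},x_{23}),\qquad\sigma(\beta)=\beta\cdot x_{12}^\nu,
\]
where the $x_{ij}$ are the standard generators of the pure braid groups $\PB_n$. Since $f(x,1)=f(1,y)=1$, the automorphism $\sigma$ also commutes with deleting strands.

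We identify $G_\Q$ with its image in $\GT$~\cite{Ihara94}. Then $\lambda$ is the cyclotomic character, and complex conjugation is the involution $\iota=(-1,1)$.

\begin{definition}\label{def:N}
Let $N\subseteq\GT$ be the closed subgroup generated by the commutators $[\iota,\sigma]=\iota\sigma\iota\sigma^{-1}$ for $\sigma\in\GT$.
\end{definition}

The identity $[\iota,\tau\sigma]=[\iota,\tau]\cdot\tau[\iota,\sigma]\tau^{-1}$ shows that $N$ is normal. It is the smallest closed normal subgroup modulo which $\iota$ is central, and $\lambda=1$ on $N$. Complex conjugation is central in the Galois group of a finite Galois extension of $\Q$ exactly when that extension is totally real or CM. The commutators $[\iota,\sigma]$ with $\sigma\in G_\Q$ therefore generate $G_{\QCM}$ topologically, and
\begin{equation}\label{eq:CM}
G_{\QCM}\subseteq N.
\end{equation}

For a profinite braided category $\cC$, let $\cC^\sigma$ have the same underlying category and tensor product, with associator $\alpha^\sigma=\sigma(\alpha)_\cC$ and braiding $c^\sigma=\sigma(\beta)_\cC$. This is Drinfeld's construction, and it is the transport of structure used in~\cite{RS}. We have $b_{\cC^\sigma}=\sigma(b)_\cC$, and hence $(\cC^\sigma)^\tau=\cC^{\sigma\tau}$. The category $\cC^\iota$ has the associator of $\cC$ and the braiding $c_{Y,X}^{-1}$.

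\begin{lemma}\label{lem:transport}
Let $\sigma\in\GT$.
\begin{enumerate}
\item A continuous braided functor $(\Phi,J)\colon\cA\to\cB$ is also a braided functor $\cA^\sigma\to\cB^\sigma$.
\item $(\cC^\op)^\sigma=(\cC^\sigma)^\op$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:continuity} to $\sigma(\alpha)$ and $\sigma(\beta)$.
\end{proof}

\subsection{Admissible categories}\label{subsec:admissible}

Let $\cC$ be a rigid profinite braided category. The obstruction to rigidity of $\cC^\sigma$ is the transported zigzag
\[
\Lambda_\sigma(X)=(\id_X\otimes\ev_X)\cdot\alpha^\sigma_{X,X^*,X}\cdot(\coev_X\otimes\id_X)\in\End(X).
\]
It is the correction term of Kassel and Turaev, and corresponds to Furusho's profinite knot $\Lambda_f$.

\begin{lemma}\label{lem:zigzag}
An object $X$ has a left dual in $\cC^\sigma$ if and only if $\Lambda_\sigma(X)$ is invertible. In that case a dual is given by $X^*$, the unchanged evaluation $\ev_X$, and the coevaluation $(\Lambda_\sigma(X)^{-1}\otimes\id)\cdot\coev_X$.
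\end{lemma}

\begin{proof}
The evaluation of a dual in $\cC^\sigma$ is universal, and so is $\ev_X$. If a dual exists, we may therefore take it to be $(X^*,\ev_X,\kappa)$ for some $\kappa$. By rigidity of $\cC$, every morphism $\kappa\colon\one\to X\otimes X^*$ has the form $(u\otimes\id)\cdot\coev_X$ with $u\in\End(X)$. By naturality of $\alpha^\sigma$, the first zigzag identity for $(\ev_X,\kappa)$ in $\cC^\sigma$ reads $u\cdot\Lambda_\sigma(X)=\id$. Thus $\Lambda_\sigma(X)$ is invertible.

Conversely, put $u=\Lambda_\sigma(X)^{-1}$, so that the first zigzag identity holds. Let $g\in\End(X^*)$ be the second zigzag composite. In any monoidal category, $\ev_X\cdot(g\otimes\id)$ equals $\ev_X$ precomposed with the first zigzag on its second factor. Hence $\ev_X\cdot(g\otimes\id)=\ev_X$, and universality gives $g=\id$.
\end{proof}

We always use these duals in $\cC^\sigma$. By \eqref{eq:transpose}, the categories $\cC$ and $\cC^\sigma$ then have the \emph{same} duality functor $D$.

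\begin{definition}
A profinite ribbon category $\cC$ is \emph{admissible} if $\cC^\sigma$ is rigid for every $\sigma\in\GT$.
\end{definition}

In this case $\cC^\sigma$ is an admissible ribbon category with twist $\theta^\lambda$. Indeed, its double braiding is the $\lambda$th power of that of $\cC$, and $(\theta_X^\lambda)^*=\theta_{X^*}^\lambda$ by continuity of $D$. If every object of $\cC$ is a tensor product of copies of $X$ and $X^*$, then $\cC$ is admissible as soon as all $\Lambda_\sigma(X)$ are invertible.

\begin{example}\label{ex:fusion}
Let $\cC$ be a ribbon fusion category over a finite field $k$, with $\End(\one)=k$. In $\cC^\sigma$, each functor $\Hom(-\otimes X,\one)$ is still represented by $X^*$, and $D$ is still an equivalence. That is, $\cC^\sigma$ is an r-category. Etingof and Penneys prove that a semisimple braided r-category of moderate growth is rigid \cite[Corollary~1.3]{EP}. Fusion categories have moderate growth, so $\cC$ is admissible.
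\end{example}

\section{Complex conjugation and duality}\label{sec:conjugation}

In this section we compare the two mirror images $\cC^\op$ and $\cC^\iota$ of a rigid braided category. The first commutes with transport, and duality identifies it with the second. In Section~\ref{subsec:twistors} we deduce that $N$ acts trivially, up to equivalence, on admissible categories.

\subsection{Two mirror images}

\begin{prop}\label{prop:mirror}
Let $\cC$ be a rigid profinite braided category, and set
\[
J_{X,Y}=\phi_{X,Y}\cdot c_{X^*,Y^*}\colon X^*\otimes Y^*\longrightarrow(X\otimes Y)^*.
\]
Then $(D,J)\colon\cC^\op\to\cC^\iota$ is a continuous braided equivalence.
\end{prop}

\begin{proof}
The braiding makes the identity a monoidal functor from $\cC$ with reversed tensor product to $\cC$~\cite{JS}. Its composite with $(D,\phi)$ is $(D,J)$. Since $\cC^\iota$ and $\cC$ have the same associator, $(D,J)$ is a monoidal equivalence $\cC^\op\to\cC^\iota$. By \eqref{eq:dualbraiding},
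\[
(c_{X,Y}^{-1})^*\cdot J_{X,Y}=\phi_{Y,X}=J_{Y,X}\cdot c_{Y^*,X^*}^{-1}.
\]
This says that $(D,J)$ carries the braiding of $\cC^\op$ to that of $\cC^\iota$.
\end{proof}

\begin{thm}\label{thm:central}
Let $\cC$ be a profinite ribbon category, and let $\sigma\in\GT$ be such that $\cC^\sigma$ is rigid. There is an invertible element $F\in\cS(\cC)$ such that
\[
(\Id,F)\colon\cC^{\iota\sigma}\longrightarrow\cC^{\sigma\iota}
\]
is a braided equivalence.
\end{thm}

\begin{proof}
Transporting the equivalence of Proposition~\ref{prop:mirror} by $\sigma$, and applying the same proposition to $\cC^\sigma$, gives braided equivalences
\[
(D,J)\colon(\cC^\op)^\sigma\longrightarrow\cC^{\iota\sigma}
\qquad\text{and}\qquad
(D,J^\sigma)\colon(\cC^\sigma)^\op\longrightarrow\cC^{\sigma\iota}.
\]
Here $J^\sigma=\phi^\sigma\cdot c^\sigma$ is formed in $\cC^\sigma$. The two sources coincide by Lemma~\ref{lem:transport}, and the two underlying functors coincide by Lemma~\ref{lem:zigzag}. Since $D$ is an equivalence, there is a unique natural automorphism $F$ of $\otimes$ with
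\begin{equation}\label{eq:F}
F_{X^*,Y^*}=J_{X,Y}^{-1}\cdot J^\sigma_{X,Y}.
\end{equation}
It satisfies $F_{\one,X}=F_{X,\one}=\id$.

\smallskip\noindent\emph{The coherence conditions.}
Substitute $J^\sigma=J\cdot F$ in the associativity condition for $(D,J^\sigma)$. Naturality of $F$ gives
\[
J^\sigma_{X\otimes Y,W}\cdot(J^\sigma_{X,Y}\otimes\id)
=J_{X\otimes Y,W}\cdot(J_{X,Y}\otimes\id)\cdot F_{X^*\otimes Y^*,W^*}\cdot(F_{X^*,Y^*}\otimes\id),
\]
and similarly for the other parenthesisation. Comparing with the associativity condition for $(D,J)$ and cancelling the factors $J$, we obtain
\[
\alpha^{\iota\sigma}\cdot F_{X^*\otimes Y^*,W^*}\cdot(F_{X^*,Y^*}\otimes\id)
=F_{X^*,Y^*\otimes W^*}\cdot(\id\otimes F_{Y^*,W^*})\cdot\alpha^{\sigma\iota}.
\]
Comparing the two braiding conditions gives $c^{\iota\sigma}\cdot F_{X^*,Y^*}=F_{Y^*,X^*}\cdot c^{\sigma\iota}$. Every object is isomorphic to a dual, so $(\Id,F)$ is a braided functor.

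\smallskip\noindent\emph{The string link.}
Put $g=A^{-1}\cdot\sigma(A)\in\widehat{\PB}_4$. By \eqref{eq:nested}, the nested evaluation of $\cC^\sigma$ is $e_{X,Y}\cdot g_\cC$. Thus $h=\phi_{X,Y}^{-1}\cdot\phi^\sigma_{X,Y}$ is the unique solution of
\[
e_{X,Y}\cdot(h\otimes\id)=e_{X,Y}\cdot g_\cC.
\]
This equation has a unique solution $h(g)$ for any $g\in\widehat{\PB}_4$, depending continuously on $g$.

For $g\in\PB_4$, close the top of $g$ by two nested caps and bend its last two inputs upwards by two nested cups. The result is a two-strand tangle with value $h(g)$. Since $g$ is pure, this tangle is a string link with downward strands coloured by $Y$ and $X$. Reversing the orientations and dualising the colours, we see that $h(g)$ is the value on $(Y^*,X^*)$ of a string link depending only on $g$. Finally, \eqref{eq:F} reads
\[
F_{X^*,Y^*}=c_{X^*,Y^*}^{-1}\cdot h(g)\cdot c_{X^*,Y^*}\cdot(c_{Y^*,X^*}\cdot c_{X^*,Y^*})^\nu.
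\]
Approximating $g$ by pure braids and $\nu$ by integers shows that $F\in\cS(\cC)$.
\end{proof}

\begin{remark}
The isomorphism $\phi$ is the categorical form of Drinfeld's element comparing the coproduct of a quasi-Hopf algebra with its conjugate under the antipode \cite[Proposition~1.2]{DrinfeldQH}. The new point is to compare these elements for $\cC$ and for $\cC^\sigma$.
\end{remark}

\subsection{Twistors}\label{subsec:twistors}

We borrow the following term from~\cite{FurushoII}.

\begin{definition}
Let $\cC$ be admissible. A \emph{twistor} for $\sigma=(\lambda,f)$ in $\cC$ is an invertible $F\in\cS(\cC)$ such that $(\Id,F)\colon\cC^\sigma\to\cC$ is a ribbon functor. Explicitly, $\theta^\lambda=\theta$, $F_{\one,X}=F_{X,\one}=\id$, and
\begin{align}
\alpha^\sigma\cdot F_{X\otimes Y,W}\cdot(F_{X,Y}\otimes\id)&=F_{X,Y\otimes W}\cdot(\id\otimes F_{Y,W})\cdot\alpha,\label{eq:T1}\\
c^\sigma_{X,Y}\cdot F_{X,Y}&=F_{Y,X}\cdot c_{X,Y}.\label{eq:T2}
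\end{align}
We write $\mathcal W(\cC)\subseteq\cS(\cC)^\times\times\GT$ for the set of such pairs $(F,\sigma)$.
\end{definition}

\begin{thm}\label{thm:twistors}
Let $\cC$ be admissible. Then $\mathcal W(\cC)$ is a closed subgroup of $\cS(\cC)^\times\times\GT$, and its image in $\GT$ contains $N$. In particular, every $\sigma\in G_{\QCM}$ has a twistor in $\cC$.
\end{thm}

\begin{proof}
The defining equations are closed conditions on $(F,\sigma)$. Let $(F,\sigma)$ and $(F',\tau)$ lie in $\mathcal W(\cC)$. By Lemma~\ref{lem:transport}, $(\Id,F)$ is also a ribbon functor $\cC^{\sigma\tau}\to\cC^\tau$. Its composite with $(\Id,F')\colon\cC^\tau\to\cC$ is $(\Id,F\cdot F')$. Thus $\mathcal W(\cC)$ is a closed submonoid of a profinite group, and hence a subgroup. By compactness, its image in $\GT$ is a closed subgroup.

For $\sigma\in\GT$, transport the equivalence of Theorem~\ref{thm:central} by $\iota\sigma^{-1}$. This gives a braided equivalence
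\[
(\Id,F)\colon\cC^{[\iota,\sigma]}\longrightarrow\cC^{\sigma\iota\iota\sigma^{-1}}=\cC.
\]
It preserves twists because $\lambda=1$ on commutators. The image of $\mathcal W(\cC)$ therefore contains the generators of $N$. The last assertion follows from \eqref{eq:CM}.
\end{proof}

A twistor controls the values of all tangles. Fix an object $X$, and let $Z\colon\qT\to\cC$ and $Z^\sigma\colon\qT\to\cC^\sigma$ be the functors determined by $(X,X^*,\ev_X)$. They agree on objects.

\begin{prop}\label{prop:inner}
Let $F$ be a twistor for $\sigma$ in $\cC$. There are automorphisms $\eta_w$ of $Z(w)$ with
\[
\eta_\emptyset=\id,\qquad\eta_+=\id,\qquad\eta_{w\otimes w'}=F_{Z(w),Z(w')}\cdot(\eta_w\otimes\eta_{w'}),
\]
such that $Z^\sigma(T)=\eta_{w'}\cdot Z(T)\cdot\eta_w^{-1}$ for every tangle $T\colon w\to w'$. In particular, $Z^\sigma$ and $Z$ agree on knots and links.
\end{prop}

\begin{proof}
By naturality of $F$, the pairing $\ev_X\cdot F_{X^*,X}$ is universal. Hence there is a unique automorphism $\eta_-$ of $X^*$ with $\ev_X\cdot F_{X^*,X}\cdot(\eta_-\otimes\id)=\ev_X$. The displayed formulas now define every $\eta_w$.

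Put $\Psi(T)=\eta_{w'}\cdot Z(T)\cdot\eta_w^{-1}$. This is a functor, and naturality of $F$ gives
\[
\Psi(T\otimes T')=F\cdot(\Psi(T)\otimes\Psi(T'))\cdot F^{-1}=\Psi(T)\otimes\Psi(T').
\]
Equations \eqref{eq:T1} and \eqref{eq:T2}, with naturality of $\alpha$ and $c$, give $\Psi(\alpha)=\alpha^\sigma$ and $\Psi(c)=c^\sigma$. Naturality of the twist gives $\Psi(\theta)=\theta=\theta^\lambda$. The choice of $\eta_-$ gives $\Psi(\ev_+)=\ev_X$. The uniqueness in Shum's theorem shows that $\Psi=Z^\sigma$.
\end{proof}

\begin{cor}
Let $\cC$ be a ribbon fusion category over a finite field, as in Example~\ref{ex:fusion}. Each representation $\Hom(Y,w(X_1,\ldots,X_n))$ of $\widehat{\PB}_n$ is isomorphic to its conjugate under every $\sigma\in G_{\QCM}$.
\end{cor}

\begin{proof}
If $F$ is a twistor for $\sigma$, Lemma~\ref{lem:continuity} gives $\sigma(b)_\cC=F_w\cdot b_\cC\cdot F_w^{-1}$ for all $b\in\Aut_{\widehat{\PaB}}(w)$.
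\end{proof}

\section{Galois actions on tangles}\label{sec:tangles}

We first complete the tangle category so that $\GT$ acts on it faithfully by automorphisms (Section~\ref{subsec:completion}). We then show that $N$ acts by inner automorphisms (Section~\ref{subsec:inner}). Section~\ref{subsec:Furusho} treats Furusho's group directly.

\subsection{The completed tangle category}\label{subsec:completion}

A \emph{congruence} on $\qT$ is a family of equivalence relations on its hom-sets, compatible with composition and tensor product. Call it \emph{admissible} if the quotient has finite hom-sets and is admissible. The latter condition says that every $\Lambda_\sigma(+)$ is invertible in the quotient. It plays the role of Furusho's passage to a group of fractions; see \cite[Remark~2.43]{FurushoI}.

A submonoid of a finite monoid contains the inverses of those of its elements which are invertible in the larger monoid. Applying this to a product of two quotients shows that the intersection of two admissible congruences is admissible.

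\begin{definition}
The \emph{completed tangle category} $\qTbar$ is the inverse limit of the quotients of $\qT$ by admissible congruences. \emph{Profinite links} are the elements of $\End_{\qTbar}(\emptyset)$. \emph{Profinite knots} are the elements of the closure of the long knots in $\End_{\qTbar}(+)$. \emph{Profinite string links} are the elements $F$ of $\cS(\qTbar)$, and the components $F_{w,w'}$ are their cablings.
\end{definition}

The category $\qTbar$ is admissible, and $\qT$ has dense image in it. Suppose that $\cC$ is a ribbon category with finite hom-sets and that every $\Lambda_\sigma(X)$ is invertible. The same observation about finite monoids shows that the kernel of $Z_X$ is admissible, so $Z_X$ extends continuously to $\qTbar$. This extension property passes to inverse limits of such categories $\cC$.

In particular, for each $\sigma\in\GT$ there is a unique continuous strict ribbon functor
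\[
\Phi_\sigma\colon\qTbar\longrightarrow(\qTbar)^\sigma
\]
which fixes objects and $\ev_+$. It acts on parenthesised profinite braids by $\sigma$, raises twists to the power $\lambda$, and corrects $\coev_+$ by $\Lambda_\sigma(+)^{-1}$. This is the recipe of Kassel and Turaev, with the correction placed on the cup. Since $\Lambda_\sigma(+)^{-1}$ is a limit of powers of $\Lambda_\sigma(+)$, the functor $\Phi_\sigma$ preserves profinite knots. The functor $\Phi_\iota$ takes mirror images.

By Lemma~\ref{lem:transport}, $\Phi_\sigma$ is also a strict ribbon functor $(\qTbar)^\tau\to(\qTbar)^{\sigma\tau}$. Uniqueness gives $\Phi_\sigma\Phi_\tau=\Phi_{\sigma\tau}$, so $\GT$ acts on $\qTbar$.

\begin{lemma}\label{lem:faithful}
The homomorphism $\widehat{\Free}_2=\overline{\langle x_{12},x_{23}\rangle}\to\Aut_{\qTbar}((++)+)$ is injective. Consequently, $\GT$ acts faithfully on $\qTbar$.
\end{lemma}

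\begin{proof}
Let $G$ be a finite group. In the ribbon category of finite-dimensional Yetter--Drinfeld modules for $G$ over $\mathbb F_2$, let $X$ have basis $(e_y)_{y\in G}$, with $e_y$ in degree $y$ and $G$ acting by conjugation. It is self-dual, with
\[
\ev(e_y\otimes e_z)=\delta_{yz,1},\qquad\coev=\sum_ye_y\otimes e_{y^{-1}}.
\]
Braids permute the basis $G^n=\Hom(\widehat{\Free}_n,G)$ of $X^{\otimes n}$ through the Artin action. We claim that $\Lambda_\sigma(X)=\id$ for every $\sigma$.

Consider the objects $w=((12)3)4$ and $w'=(1(23))4$ of $\widehat{\PaB}(4)$, and the morphism $a=\alpha\otimes\id\colon w\to w'$. Let $K\subseteq\Aut(w)$ and $K'\subseteq\Aut(w')$ be the kernels of deleting the fourth strand. These are free profinite groups on loops $y_1,y_2,y_3$, and the Artin action is given by conjugation. Let $M\subseteq K$ and $M'\subseteq K'$ be the closed normal subgroups generated by $y_1y_2$ and $y_2y_3$, respectively. The colourings which contribute to $\Lambda_\sigma(X)$ are the homomorphisms $\varphi\colon K\to G$ which kill both $M$ and $\sigma(a)^{-1}M'\sigma(a)$.

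The subgroup $M$ is normally generated by the result of doubling the first strand in those elements of $\Aut((12)3)$ which become trivial on deleting either the second or the third strand. Likewise, $M'$ is normally generated by doubling the second strand in those which become trivial on deleting either the first or the third. Since $\sigma$ commutes with deleting and doubling strands, it preserves $K$, $K'$, $M$ and $M'$. It therefore induces an isomorphism
\[
K/\langle M,a^{-1}M'a\rangle\;\cong\;K/\langle M,\sigma(a)^{-1}M'\sigma(a)\rangle.
\]
The left-hand group is $\widehat{\Free}_3/\langle\!\langle y_1y_2,y_2y_3\rangle\!\rangle\cong\widehat{\Z}$. Hence every contributing $\varphi$ has abelian image, and is fixed by all pure braids. The contributing colourings are thus exactly the triples $(y,y^{-1},y)$, which proves the claim.

It follows that $Z_X$ extends to $\qTbar$ for every $G$. An element of $\widehat{\Free}_2$ which is trivial in $\qTbar$ then acts trivially on every $\Hom(\widehat{\Free}_3,G)$, and so on $\widehat{\Free}_3$. Asada's theorem~\cite{Asada} states that the profinite pure mapping class group of a punctured sphere acts faithfully, by outer automorphisms, on the profinite fundamental group. For four punctures this gives the required injectivity. Finally, $\Phi_\sigma(\alpha)=\alpha\cdot f(x_{12},x_{23})$ and $\Phi_\sigma(x_{12})=x_{12}^\lambda$ determine $(\lambda,f)$.
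\end{proof}

\subsection{Galois automorphisms as string links}\label{subsec:inner}

\begin{thm}\label{thm:knots}
Every $\sigma\in N$ acts on $\qTbar$ by conjugation: there are a twistor $F$ for $\sigma$ in $\qTbar$ and automorphisms $\eta_w$, built from its cablings as in Proposition~\ref{prop:inner}, such that
\[
\Phi_\sigma(T)=\eta_{w'}\cdot T\cdot\eta_w^{-1}
\]
for every morphism $T\colon w\to w'$ of $\qTbar$. In particular, $N$ and its subgroup $G_{\QCM}$ fix every profinite knot and link, and complex conjugation is central in the action of $\GT$ on knots and links.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:twistors} and Proposition~\ref{prop:inner} to $\cC=\qTbar$ and $X=+$. This proves the formula for classical tangles, and the general case follows by continuity. For knots and links, use $\eta_+=\id$ and $\eta_\emptyset=\id$.
\end{proof}

For example, $\sqrt[3]{2}$ does not lie in $\QCM$. There are therefore Galois automorphisms which move $\sqrt[3]{2}$ and fix all profinite knots and links.

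\begin{thm}\label{thm:stringlinks}
There is a continuous injective homomorphism
\[
G_{\QCM}\longrightarrow\cS(\qTbar)^\times,\qquad\sigma\longmapsto F^\sigma,
\]
such that $F^\sigma$ is a twistor for $\sigma$.
\end{thm}

\begin{proof}
Let $\mathcal W'\subseteq\mathcal W(\qTbar)$ be the preimage of $G_{\QCM}$. By Theorem~\ref{thm:twistors}, $\mathcal W'\to G_{\QCM}$ is a surjection of profinite groups. The field $\QCM$ contains $\Qab$, so $G_{\QCM}$ has cohomological dimension at most one and is a projective profinite group \cite[II.3.3 and~I.5.9]{Serre}. The surjection therefore has a continuous homomorphic section $\sigma\mapsto(F^\sigma,\sigma)$.

By \eqref{eq:T1}, $F^\sigma$ determines $\alpha^\sigma$, and hence $f$ by Lemma~\ref{lem:faithful}. Since $\lambda=1$, it determines $\sigma$.
\end{proof}

\subsection{Furusho's group of profinite knots}\label{subsec:Furusho}

We recall what we need from \cite[Section~2]{FurushoI}. A \emph{profinite knot diagram} is a word $E=\gamma_m\cdots\gamma_1$ forming one closed oriented component. Its letters are profinite braids, caps $a_{k,l}$ and cups $c_{k,l}$, where $k$ and $l$ count the strands to the left and right. Such diagrams, modulo profinite Turaev moves, form a commutative topological monoid $\widehat{\mathcal K}$ under connected sum. Its group of fractions $\Frac\widehat{\mathcal K}$ is a topological group with the following properties.
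\begin{enumerate}
\item The class $[E]$ depends continuously on the braid letters. If these are classical braids, it depends only on the isotopy class of the oriented knot, and the unknot is the identity.
\item The group $\GT$ acts continuously by group automorphisms, with
\[
\sigma[E]=[\sigma_*E]\cdot\Lambda_f^{\,1-n(E)}.
\]
Here $n(E)$ is the number of caps, and $\Lambda_f$ is a profinite knot depending only on $f$, trivial for $f=1$. The diagram $\sigma_*E$ is obtained by the substitutions
\[
b\longmapsto\sigma(b),\qquad a_{k,l}\longmapsto a_{k,l}\cdot f_k,\qquad c_{k,l}\longmapsto f_k^{-1}\cdot c_{k,l},
\]
where $f_k$ is the pure braid $f_{1\cdots k,k+1,k+2}$ and $b\mapsto\sigma(b)$ is Drinfeld's action on profinite braid groups.
\end{enumerate}
The maximal Hausdorff quotient of $\Frac\widehat{\mathcal K}$ is $H=\Frac\widehat{\mathcal K}/\overline{\{1\}}$. It inherits the action of $\GT$.

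\begin{thm}\label{thm:Furusho}
The group $N$ acts trivially on $H$. In particular, the Galois action on $H$ factors through $\Gal(\QCM/\Q)$ and is not faithful.
\end{thm}

\begin{proof}
Let $E^\dagger$ be the reflection of $E$ in a horizontal plane. Thus we reverse the word, invert its braid letters, and exchange $a_{k,l}$ with $c_{k,l}$, carrying orientations along. We have $n(E^\dagger)=n(E)$, and the substitutions in~(2) show that
\begin{equation}\label{eq:flip}
\sigma_*(E^\dagger)=(\sigma_*E)^\dagger
\end{equation}
as words.

If the braid letters of $E$ are classical, then $E^\dagger$ and $\iota_*E$ are reflections of one oriented knot in two different planes. They are isotopic, so $[E^\dagger]=\iota[E]$. Classical letters are dense among the letters with prescribed permutations, and both sides are continuous in the letters. Since $H$ is Hausdorff, the identity $[E^\dagger]=\iota[E]$ holds in $H$ for every $E$.

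Writing $n=n(E)$ and using \eqref{eq:flip}, we compute in $H$:
\[
\sigma\iota[E]=[\sigma_*(E^\dagger)]\cdot\Lambda_f^{1-n}
=\iota[\sigma_*E]\cdot\Lambda_f^{1-n}
=\iota\sigma[E]\cdot\bigl(\iota(\Lambda_f)\cdot\Lambda_f^{-1}\bigr)^{n-1}.
\]
Taking for $E$ a classical diagram of the unknot with two caps gives $\iota(\Lambda_f)=\Lambda_f$. Hence $\sigma\iota[E]=\iota\sigma[E]$ for every $E$. These classes generate $H$, so each $[\iota,\sigma]$ acts trivially. The kernel of a continuous action on a Hausdorff space is closed, and therefore contains $N$.
\end{proof}

\section{Finite type invariants and the cyclotomic character}\label{sec:finitetype}

We use finite type invariants to show that the action on knots determines the cyclotomic character (Section~\ref{subsec:lower}). At regular primes they detect nothing more (Section~\ref{subsec:regular}).

\subsection{The action on the Vassiliev filtration}\label{subsec:lower}

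Fix $m,n\geq1$ and linearise $\qT$ over $\Z/m$. Let $I$ be the monoidal ideal generated by the morphisms $c_{w',w}\cdot c_{w,w'}-\id$. Its power $I^j$ is spanned by singular tangles with $j$ double points, each resolved as the difference of two crossings; see~\cite{KT}. Let $O$ be the ideal spanned by tangles having a closed component, and set
\[
\cV_{m,n}=(\Z/m)[\qT]/(I^{n+1}+O).
\]
Up to crossing changes, a singular tangle without closed components is determined by its chord diagram and the parities of its framings. The ribbon category $\cV_{m,n}$ therefore has finite hom-sets.

Pure braids and squares of twists are congruent to the identity modulo $I$. Hence $\Lambda_\sigma\equiv\id$ modulo $I$. As $I$ is nilpotent in $\cV_{m,n}$, this category is admissible.

A knot invariant $v$ of order at most $n$, with values in a $\Z/m$-module, defines a linear map on $\End_{\cV_{m,n}}(+)$ by closing long knots and forgetting framings. It therefore extends to profinite knots. We write $v(\sigma K)$ for $v(\Phi_\sigma K)$. By the uniqueness in Shum's theorem, this is $v$ applied to the value $Z^\sigma(K)$ of $K$ in $\cV_{m,n}^\sigma$.

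\begin{prop}\label{prop:weight}
If $v$ has order at most $n$ and $K$ is a singular knot with $n$ double points, then $v(\sigma K)=\lambda^nv(K)$.
\end{prop}

\begin{proof}
Write $K$ as a composite of tensor products of identities, associators, crossings, twists, cups, caps, and $n$ factors of the form $c_{X,Y}-c_{Y,X}^{-1}$. The first six kinds of factor have the same values in $\cV^\sigma_{m,n}$ and $\cV_{m,n}$ modulo $I$. With $x=c_{Y,X}\cdot c_{X,Y}$, we have
\[
c^\sigma_{X,Y}-(c^\sigma_{Y,X})^{-1}=c_{X,Y}\cdot(x^\nu-x^{-1-\nu})\equiv(1+2\nu)(c_{X,Y}-c_{Y,X}^{-1})\pmod{I^2}.
\]
Thus $Z^\sigma(K)\equiv\lambda^nZ(K)$ modulo $I^{n+1}$.
\end{proof}

\begin{cor}\label{cor:lower}
If $\sigma\in\GT$ fixes every classical knot in $\qTbar$, then $\lambda=1$. The kernel $\mathcal N$ of the Galois action on profinite knots therefore satisfies $G_{\QCM}\subseteq\mathcal N\subseteq G_{\Qab}$.
\end{cor}

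\begin{proof}
For $n=2,3$, the $n$th derivative at $1$ of the Jones polynomial is an integer-valued invariant $v_n$ of order exactly $n$. Choose a singular knot $K_n$ with $n$ double points and $v_n(K_n)\neq0$. Applying Proposition~\ref{prop:weight} modulo every $m$ gives $(\lambda^n-1)v_n(K_n)=0$ in $\widehat{\Z}$. Since $\widehat{\Z}$ is torsion-free, $\lambda^2=\lambda^3=1$, and so $\lambda=1$. The other inclusion is Theorem~\ref{thm:knots}.
\end{proof}

\subsection{Regular primes}\label{subsec:regular}

Fix a prime $p$, and let $\chi_p\colon G_\Q\to\Z_p^\times$ be the $p$-adic cyclotomic character. Let $\Omega$ be the maximal pro-$p$ extension of $k=\Q(\mu_p)$ unramified at all finite places not above $p$. Recall that $p$ is \emph{regular} if it does not divide the class number of $k$. In particular, $2$ is regular.

\begin{lemma}\label{lem:regular}
If $p$ is regular, then $\Omega\cap\QCM=\Q(\mu_{p^\infty})$.
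\end{lemma}

\begin{proof}
Put $L=\Omega\cap\QCM$, and denote maximal real subfields by a superscript $+$. The field $L$ contains $\Q(\mu_{p^\infty})$, and $[L:L^+]=2$. The group $P=\Gal(L^+/k^+)$ is pro-$p$ and surjects onto $\Gal(\Q(\mu_{p^\infty})^+/k^+)\cong\Z_p$. It suffices to show that $P$ is procyclic, or equivalently that $k^+$ has only one cyclic extension of degree $p$ in $L^+$.

For $p=2$, the only real quadratic field unramified at odd primes is $\Q(\sqrt2)$.

Let $p$ be odd. The compositum of such an extension with $k$ has the form $k(a^{1/p})$. Complex conjugation commutes with its Galois group over $k$ and inverts $\mu_p$. By Kummer theory, $\bar a\equiv a^{-1}$ modulo $p$th powers. The extension is unramified outside $p$ and the class number of $k$ is prime to $p$, so we may take $a$ to be a unit away from $p$.

There is only one prime of $k$ above $p$. Hence $a/\bar a$ is a unit all of whose conjugates have absolute value one, and so is a root of unity. Since $a^2\equiv a/\bar a$ modulo $p$th powers, we obtain $k(a^{1/p})=\Q(\mu_{p^2})$.
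\end{proof}

Call an admissible category \emph{$p$-unipotent} if its pure braid groups act through pro-$p$ groups and each $\theta_X^2$ generates a pro-$p$ group. This property is preserved by transport. The categories $\cV_{p^r,n}$ have it, since the endomorphisms of an object congruent to the identity modulo $I$ form a finite $p$-group.

\begin{thm}\label{thm:regular}
Let $p$ be a regular prime.
\begin{enumerate}
\item If $\cC$ is $p$-unipotent, then every $\sigma\in G_\Q$ with $\chi_p(\sigma)=1$ has a twistor in $\cC$.
\item Let $\sigma,\tau\in G_\Q$. Then $v(\sigma K)=v(\tau K)$ for all knots $K$ and all finite type invariants $v$ with values in finite abelian $p$-groups if and only if $\chi_p(\sigma)=\chi_p(\tau)$.
\end{enumerate}
\end{thm}

\begin{proof}
The Galois action on the pro-$p$ fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ factors through $\Gal(\Omega/\Q)$~\cite{Ihara86,AI}. Thus, for $\sigma=(\lambda,f)\in G_\Omega$, the image of $f$ in the pro-$p$ completion of $\Free_2$ is trivial, and the image of $\nu$ in $\Z_p$ is zero. For such $\sigma$ we have $\cC^\sigma=\cC$, so the identity is a twistor.

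By Theorem~\ref{thm:twistors}, the Galois automorphisms having a twistor in $\cC$ form a closed subgroup containing $G_{\QCM}$. Since it also contains $G_\Omega$, it contains $G_{\Omega\cap\QCM}$. By Lemma~\ref{lem:regular} this is the kernel of $\chi_p$, which proves~(1).

Suppose that $\chi_p(\sigma)=\chi_p(\tau)$. By~(1), $\tau^{-1}\sigma$ has a twistor in $\cV_{p^r,n}^\tau$. Proposition~\ref{prop:inner} shows that every knot has the same value in $\cV_{p^r,n}^\sigma$ and $\cV_{p^r,n}^\tau$, so $v(\sigma K)=v(\tau K)$.

Conversely, apply Proposition~\ref{prop:weight} to the invariants $v_2$ and $v_3$ of Corollary~\ref{cor:lower} modulo all powers of $p$. This gives $\chi_p(\sigma)^n=\chi_p(\tau)^n$ for $n=2,3$, and hence $\chi_p(\sigma)=\chi_p(\tau)$.
\end{proof}

\begin{remark}
For an irregular prime $p$, the same proof shows that the action on these invariants factors through $\Gal((\Omega\cap\QCM)/\Q)$. We do not know whether any knot invariant detects the non-abelian part of this group, or more generally whether $\mathcal N$ is smaller than $G_{\Qab}$.
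\end{remark}

\end{document}
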